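\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{\varepsilon}
\def\cG{\mathcal{G}^*}
\def\din{d_{\mathrm{in}}}
\def\dout{d_{\mathrm{out}}}
\def\Nin{\mathcal{N}_{\mathrm{in}}}
\def\Nout{\mathcal{N}_{\mathrm{out}}}
\def\E{\mathrm{E}}
\def\Var{\mathrm{Var}}
\def\BiPR{\textup{\texttt{BiPR}}}
\def\push{\textup{\texttt{pushback}}}

\title{A Short Proof of the Instance-Optimality of\\ Bidirectional PageRank Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimating the PageRank of one vertex of an $n$-vertex directed graph up to a constant factor. Thorup and Wang showed that an adaptive variant of the classic bidirectional algorithm is instance-optimal, up to a polylogarithmic factor, on every graph with only polylogarithmically many vertices of degree close to $n$. We give a short, self-contained proof of this theorem. For the lower bound, we rewire only vertices that contribute little to the target. This leaves one construction, analyzed by one elementary fact about random walks. For the upper bound, we stop sampling when a single running sum reaches a fixed value, so that accuracy and running time both follow from Wald's identities. We recover the upper bound of Thorup and Wang and improve their lower bound by a factor $\sqrt{\log n}$.
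\end{abstract}

\section{Introduction}

PageRank~\cite{PBMW98} measures the importance of a vertex by how often a short random walk ends there. Fix a constant $\alpha\in(0,1)$ and a directed graph $G=(V,E)$ with $n$ vertices. Before each step, an \emph{$\alpha$-discounted walk}, or just a \emph{walk}, terminates with probability $\alpha$. Otherwise it moves to a uniformly random out-neighbor. As usual, a vertex without out-edges is given a loop. We write $\pi(v,t)$ for the probability that a walk from $v$ terminates at $t$. The \emph{PageRank} of $t$ is
\[
\pi(t)=\frac1n\sum_{v\in V}\pi(v,t).
\]

\paragraph{Problem formulation.}
An algorithm receives $n$, a target $t$, and query access to $G$. It is \emph{good} if, on every input $(G,t)$, it estimates $\pi(t)$ within a constant factor with probability at least $2/3$. Any constant above $1/2$ could replace $2/3$.

\paragraph{A classic bidirectional search algorithm.}
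The \BiPR{} algorithm of Lofgren, Banerjee and Goel~\cite{LBG16} first propagates probability mass backward from $t$, using the \push{} operation of Andersen et al.~\cite{ABC08}. It then accounts for the remaining mass by sampling walks from random vertices. Wang, Wei, Wen and Yang~\cite{WWWY24} proved that this is optimal in the worst case.

\subsection{Instance-Optimality}

Instance-optimality~\cite{FLN03} compares algorithms one input at a time. We call a good algorithm \emph{instance-optimal} on $(G,t)$ if its expected time on this input is within a polylogarithmic factor of that of every good algorithm. A competitor may be designed for $(G,t)$, but it has to be good on all inputs.

Thorup and Wang~\cite{TW25} found the quantity that governs this comparison. For $r\in[0,1]$, let
\begin{equation}\label{eq:T}
V_r=\{v\in V\mid \pi(v,t)\ge r\},\qquad
T_r=\sum_{v\in V_r}(1+\din(v)),\qquad
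T^*=\max_{r\in[0,1]}\min\{T_r,\ r/\pi(t)\}.
\end{equation}
Roughly, $T_r$ is the cost of exploring backward down to level $r$, and $r/\pi(t)$ is the number of walks needed afterwards. Let $\cG$ be the class of graphs in which at most $h$ vertices have in- or out-degree above $(1-\eps)n$, for some polylogarithmic $h$ and $1/\eps$. It contains all graphs with $\widetilde O(n)$ edges. The main theorem of~\cite{TW25} says that an adaptive variant of \BiPR{} runs in time $\widetilde O(T^*)$ and that every good algorithm needs time $\widetilde\Omega(T^*)$ on every graph in $\cG$.

\subsection{Our Contribution: A Short Proof}

We prove that theorem in the following form.

\begin{theorem}\label{thm:main}
\textup{(a)} There is an adaptive variant of \BiPR{} that, on every input $(G,t)$, estimates $\pi(t)$ within a factor $1\pm1/\log^{1/4}n$ with probability at least $1-1/\log^{1/4}n$. Its expected time is $O(T^*\log n)$ and $\Omega(T^*)$.

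\textup{(b)} If at most $h$ vertices of $G$ have in- or out-degree above $(1-\eps)n$, where $\eps\in(0,1]$, then the expected time of every good algorithm on $(G,t)$ is
\[
\Omega\left(\frac{\eps\,T^*}{(h+1)^2\log n}\right).
\]
In particular, the algorithm in \textup{(a)} is instance-optimal on all graphs in $\cG$.
\end{theorem}

Part (a) is Theorem~4.1 of~\cite{TW25}. Part (b) is their lower bound with $\log n$ in place of $\log^{3/2}n$, and it permits the same additional queries. Their more detailed Theorems~3.1 and~6.1 follow from our Theorem~\ref{thm:lower}. The only outside tools we use are the inequalities of Markov and Chernoff.

Our variant of \BiPR{} has a simpler schedule and stopping rule than theirs. Their estimate is also unbiased, which is not part of the theorem and which we do not claim. We do not revisit their counterexamples outside $\cG$ or their extensions to weighted graphs and multigraphs.

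\subsection{Other Related Work}

Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan and T\v{e}tek~\cite{HHRTT25} proved that bidirectional Dijkstra is instance-optimal on positively weighted multigraphs, and Bertram, Jensen, Thorup, Wang and Yan~\cite{BJTWY26a} studied the case of simple graphs.

The latter authors~\cite{BJTWY26b} also gave an algorithm for estimating a single value $\pi(s,t)$. It is instance-optimal when $n$ is unknown, and on sparse graphs when $n$ is known. PageRank reduces to their problem by adding a source joined to all vertices. This does not transfer instance lower bounds back to PageRank, because a PageRank algorithm only has to be good on inputs that have such a source. We know of no proof of the PageRank theorem other than that of~\cite{TW25}.

\subsection{Techniques}

\paragraph{Lower bound.}
The plan is due to~\cite{TW25}. Take a random vertex set $W$ that the algorithm is unlikely to visit. Free part of $W$ by handing its edges to the rest of $W$, and route the freed vertices to a vertex $y\in V_r$ by subdividing an unvisited edge. The difficulty is that these changes may destroy the walks from $y$ to $t$. In~\cite{TW25} this is handled by three lemmas on random walks, a second possible attachment point among the out-neighbors of $W$, and a case distinction between an unvisited vertex and an unvisited edge.

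We instead choose $W$ \emph{outside} $V_r$. This costs almost nothing, since $V_r$ is small whenever the lower bound is nontrivial. Now the subdivided edge and all edges entering $W$ lead to vertices $v$ with $\pi(v,t)\le\pi(y,t)$. Walks through such edges cannot carry more than a $1-\alpha$ fraction of $\pi(y,t)$, so $y$ always works. A counting argument shows that there are always enough edges to subdivide, which removes the case of an unvisited vertex. The same construction covers all values of $h$.

\paragraph{Upper bound.}
The algorithm of~\cite{TW25} doubles a time budget and computes three independent estimates for each budget. Its analysis locates a critical round and bounds the probabilities of stopping too early and too late. We instead interleave pushes and walks on a fixed schedule and use every walk in one weighted average. We stop as in the rule of Dagum, Karp, Luby and Ross~\cite{DKLR00}, when the sum of the normalized samples reaches a fixed value. Our samples are not identically distributed, but Wald's identities~\cite{Wal47} do not require this. Balancing backward and forward work during the run goes back to~\cite{LBGS14}.

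\section{Preliminaries}

\paragraph{Query model.}
Graphs may have loops but no parallel edges. Each vertex has a list of in-neighbors and a list of out-neighbors. In unit time, an algorithm can ask for the length of a list, for its $i$-th entry, or for a uniformly random vertex. Arithmetic has unit cost, and every algorithm takes at least one unit of time.

\paragraph{Additional queries allowed in the lower bound.}
As in~\cite{TW25}, a competitor may address any vertex by its index in $\{1,\dots,n\}$, so it can generate random vertices from its own random seed. It may ask whether two vertices are adjacent. It may also read the $i$-th entry of the list of non-in-neighbors, or of non-out-neighbors, of a vertex. The orders of all four lists are part of the input, and all orders are valid.

\paragraph{Notations.}
We write $\Nin,\Nout$ for neighbor sets and $\din,\dout$ for degrees. A subscript names the graph when it is not $G$. Logarithms are to base $2$, and $n$ is sufficiently large. We abbreviate $f(v)=\pi(v,t)$. Since $f(t)\ge\alpha$ and $\sum_v f(v)=n\pi(t)$,
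\begin{equation}\label{eq:basic}
\pi(t)\ge\alpha/n\qquad\text{and}\qquad |V_r|\le n\pi(t)/r\quad\text{for }r>0.
\end{equation}
The maximum in~\eqref{eq:T} is attained, as $T_r$ is a left-continuous, non-increasing step function. Taking $r=\max_v f(v)\ge\pi(t)$ shows that $T^*\ge1$.

\paragraph{Paper organization.}
Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(b), and Section~\ref{sec:upper} proves Theorem~\ref{thm:main}(a).

\section{Lower Bounds}\label{sec:lower}

We show that an algorithm making few queries cannot tell $G$ from a graph in which $t$ has a much larger PageRank.

\begin{theorem}\label{thm:lower}
There is a constant $C$, depending only on $\alpha$, for which the following holds. Suppose that at most $h$ vertices of $G$ have in- or out-degree above $(1-\eps)n$, that $\eps,r\in(0,1]$, and that
\[
B:=\min\left\{\frac{T_r}{h+1},\ \frac{\eps r}{(h+1)^2\,\pi(t)\log n}\right\}\ge C.
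\]
Let $A$ be any algorithm, and let $Q$ be its expected number of queries on $(G,t)$. Then there is a graph $G^+$ on $V$ such that
\[
\pi_{G^+}(t)\ge\pi_G(t)\log n
\qquad\text{and}\qquad
\Pr_R\{A_R(G^+,t)\ne A_R(G,t)\}=O(Q/B),
\]
where $A_R$ denotes the output of $A$ with random seed $R$.
\end{theorem}

Theorem~6.1 of~\cite{TW25}, and its special case $h=0$ in their Theorem~3.1, assume that $A$ has expected time $O(B/\sqrt{\log n})$. This forces $B\ge C$ and $Q/B=o(1)$. We therefore obtain their conclusion: $\pi_{G^+}(t)=\omega(\pi_G(t))$, and the two outputs agree with probability $1-o(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) from Theorem~\ref{thm:lower}]
Let $r$ attain the maximum in~\eqref{eq:T}, so that $B\ge\eps T^*/((h+1)^2\log n)$. If $B<C$, the claim only asks for constant time. Otherwise, let $A$ be good. For large $n$, no estimate is within a constant factor of both $\pi_G(t)$ and $\pi_{G^+}(t)$. So the two outputs differ with probability at least $1/3$, and $Q=\Omega(B)$.
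\end{proof}

\subsection{A Technical Lemma}

\begin{lemma}\label{lem:avoid}
Let $y$ be a vertex, and let $E_0$ be a set of edges $(u,v)$ that all satisfy $f(v)\le f(y)$. With probability at least $\alpha f(y)$, a walk from $y$ terminates at $t$ without using any edge of $E_0$.
\end{lemma}

\begin{proof}
To use an edge of $E_0$, the walk must take a step, which it does with probability $1-\alpha$. After it first uses an edge $(u,v)\in E_0$, it continues as a fresh walk from $v$, and so terminates at $t$ with probability $f(v)\le f(y)$. Hence the walks using $E_0$ contribute at most $(1-\alpha)f(y)$ to $f(y)$.
\end{proof}

\subsection{Basic Structures in the Graph}

Halving $\eps$ preserves the degree assumption and changes $B$ by at most a factor $2$, so we assume $\eps\le1/2$. Let $H$ be the set of vertices with in- or out-degree above $(1-\eps)n$. We will redirect $k$ vertices, taken from a random set of density $\rho$, where
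\[
k=\left\lceil\frac{8(h+1)^2\log n}{\alpha(1-\alpha)^2}\cdot\frac{n\pi(t)}{r}\right\rceil
\qquad\text{and}\qquad
\rho=\frac{4k}{\eps n}.
\]
By~\eqref{eq:basic}, the number inside the ceiling is at least $8\log n$. The definition of $B$ therefore gives $\rho=O(1/B)$, and it also gives $\pi(t)/r\le\eps/B$. For $C$ large enough, we thus have
\begin{equation}\label{eq:params}
k\ge8\log n,\qquad \rho\le1,\qquad |V_r|\le n\pi(t)/r\le\eps n/4 .
\end{equation}

The edge that we subdivide will be drawn from
\[
F=\{(x,y)\in E\mid y\in V_r\text{ and }\dout(x)\le(1-\eps)n\}.
\]

\begin{lemma}\label{lem:F}
$|F|\ge B/4$.
\end{lemma}

\begin{proof}
Every $v\in V_r\setminus\{t\}$ satisfies
\[
r\le f(v)=\frac{1-\alpha}{\dout(v)}\sum_{u\in\Nout(v)}f(u).
\]
Hence $v$ has an out-neighbor in $V_r$, and $\dout(v)\le n\pi(t)/r\le(1-\eps)n$. So some edge of $F$ leaves $v$, and $|V_r|\le|F|+1$. An edge that ends in $V_r$ and is not in $F$ starts in $H$, so there are at most $h|V_r|$ such edges. Therefore
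\[
T_r\le|F|+(h+1)|V_r|\le(h+2)(|F|+1),
\]
which gives $|F|\ge B/2-1\ge B/4$.
\end{proof}

\begin{lemma}\label{lem:W}
For each $(x,y)\in F$, there is a random set $W\subseteq V\setminus(V_r\cup\{x\})$ such that
\begin{itemize}
\item[\textup{(a)}] $W$ always contains at least $k$ non-out-neighbors of $x$, and at least $k$ non-in-neighbors of each $v\notin H$;
\item[\textup{(b)}] each vertex belongs to $W$ with probability at most $2\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Select each vertex outside $V_r\cup\{x\}$ independently with probability $\rho$. Condition (a) concerns at most $n+1$ sets of non-neighbors, each of size at least $\eps n$. By~\eqref{eq:params}, $|V_r\cup\{x\}|\le2|V_r|\le\eps n/2$. So the number $N$ of vertices selected from any one of these sets has mean at least $\rho\eps n/2=2k$. The Chernoff bound $\Pr\{N\le\E[N]/2\}\le e^{-\E[N]/8}$ gives $\Pr\{N<k\}\le e^{-k/4}\le n^{-2}$. Thus (a) holds with probability at least $1/2$. Conditioning on (a) at most doubles any probability, which gives (b).
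\end{proof}

\subsection{Equivalent Graphs}

Fix $(x,y)\in F$ and a set $W$ as in Lemma~\ref{lem:W}. Note that $x,y\notin W$. A query \emph{involves} its vertex arguments and the vertex it returns in $G$, if any. These are at most two vertices. The query is \emph{bad} if the set of vertices it involves meets $W$ or equals $\{x,y\}$.

We call a graph $G'$ on $V$ \emph{equivalent} to $G$ if every vertex outside $W$ has the same in- and out-degree in both graphs, and the edge sets differ only in $(x,y)$ and in edges with an endpoint in $W$.

\begin{lemma}\label{lem:equiv}
If $G'$ is equivalent to $G$, then its lists can be ordered so that only bad queries have different answers in $G$ and $G'$.
\end{lemma}

\begin{proof}
For degree and adjacency queries this is immediate. Each of the four lists of a vertex $v\notin W$ has the same length in both graphs. An entry $u$ with $u\notin W$ and $\{u,v\}\ne\{x,y\}$ still belongs to the list in $G'$. Keep these entries in their positions, and put the other members of the new list in the remaining positions.
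\end{proof}

\subsection{Constructing $G^+$}

\begin{lemma}\label{lem:G+}
There is a graph $G^+$ equivalent to $G$ with $\pi_{G^+}(t)\ge\pi_G(t)\log n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:W}(a), we can choose $z\in W$ with $(x,z)\notin E$, and a set $U\subseteq W$ of $k$ vertices that contains $z$. We modify $G$ in three steps.
\begin{enumerate}
\item For each $v\notin H$, move the tails of the edges from $U$ to $v$ to distinct non-in-neighbors of $v$ in $W\setminus U$. There are enough of these: if $v$ has $a$ in-neighbors in $U$, then $U$ contains only $k-a$ of its at least $k$ non-in-neighbors in $W$.
\item Unless $(z,y)$ is now an edge, replace $(x,y)$ by the two edges $(x,z)$ and $(z,y)$.
\item For each $u\in U\setminus\{z\}$, add the edge $(u,z)$ if it is absent.
\end{enumerate}
No step creates a parallel edge or changes a degree outside $W$, and every vertex ends up with an out-edge. The resulting graph $G^+$ is equivalent to $G$.

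Let $E_0$ consist of $(x,y)$ and all edges of $G$ that end in $W$. Since $y\in V_r$ and $W\cap V_r=\emptyset$, Lemma~\ref{lem:avoid} applies to $E_0$. A walk from $y$ that avoids $E_0$ stays outside $W$, so it exists and has the same probability in $G^+$. Hence
\[
\pi_{G^+}(y,t)\ge\alpha f(y)\ge\alpha r .
\]
After Step~1, all edges leaving $U$ end in $H$, and each vertex of $U$ later gains at most one out-edge. So in $G^+$, the vertices of $U$ have out-degree at most $h+1$. Each of them has a path to $y$ of the form $z\to y$ or $u\to z\to y$. By the choice of $k$,
\[
\pi_{G^+}(t)\ge\frac1n\sum_{u\in U}\pi_{G^+}(u,t)
\ge\frac kn\left(\frac{1-\alpha}{h+1}\right)^2\alpha r
\ge\pi_G(t)\log n.\qedhere
\]
\end{proof}

\subsection{Proving Theorem~\ref{thm:lower}}

We finish with the standard averaging over random modifications of the input, as used for randomized certificate complexity~\cite{Aar08}.

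\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $(x,y)$ uniformly from $F$, and then choose $W$ by Lemma~\ref{lem:W}. Construct $G^+$ by Lemma~\ref{lem:G+}, and order its lists by Lemma~\ref{lem:equiv}. By Lemmas~\ref{lem:F} and~\ref{lem:W}(b), any fixed query is bad with probability at most
\[
4\rho+2/|F|=O(1/B).
\]
For a fixed seed $R$, the queries that $A$ makes on $G$ do not depend on our choices. If none of them is bad, then $A$ has the same execution on $G^+$. Take a union bound over these queries and average over $R$. The outputs differ with probability $O(Q/B)$ over $R$ and our choices together, so some fixed choice of $(x,y)$ and $W$ achieves this bound.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

Theorem~\ref{thm:main}(a) is the case $\eta=\delta=1/\log^{1/4}n$ of the following statement.

\begin{theorem}\label{thm:upper}
Let $\eta,\delta\in(0,1]$. On every input $(G,t)$, Algorithm~\ref{alg} estimates $\pi(t)$ within a factor $1\pm\eta$ with probability at least $1-\delta$. Its expected time is $O\big(T^*(\log n+1/(\eta^2\delta))\big)$ and $\Omega(T^*)$.
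\end{theorem}

\subsection{Review of the \BiPR{} Algorithm}

Let $P$ be the transition matrix, with $P(u,v)=1/\dout(u)$ for $(u,v)\in E$ and $0$ otherwise. The matrix $\Pi=\alpha\sum_{j\ge0}(1-\alpha)^jP^j$ has entries $\pi(u,v)$. Its rows sum to $1$, and its diagonal entries are at least $\alpha$.

The algorithm keeps two non-negative vectors, the \emph{reserve} $p$ and the \emph{residue} $r$. Initially $p=0$ and $r$ is the indicator vector of $t$. We apply the \push{} operation of~\cite{ABC08} to all vertices of a set $S$ at once. If $s$ equals $r$ on $S$ and $0$ elsewhere, then $\push(S)$ sets
\[
p\gets p+\alpha s,\qquad r\gets r-s+(1-\alpha)Ps .
\]
With sparsely stored vectors, this takes time $O(\sum_{v\in S}(1+\din(v)))$. Since $\Pi s=\alpha s+(1-\alpha)\Pi Ps$, it preserves the invariant $f=p+\Pi r$. In particular, if no residue exceeds $M$, then every vertex $v$ satisfies
\begin{equation}\label{eq:sandwich}
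p(v)+\alpha r(v)\le f(v)\le p(v)+M .
\end{equation}
We also maintain $\bar p=\sum_vp(v)/n$. Averaging the invariant over all vertices gives
\begin{equation}\label{eq:unbiased}
\pi(t)=\bar p+\sum_{v\in V}\pi(v)\,r(v).
\end{equation}
So if a walk from a uniformly random vertex terminates at $v$, then $\bar p+r(v)$ has mean $\pi(t)$. This is the estimator of~\cite{LBG16}.

\subsection{Our Algorithm}

The algorithm works in rounds. It keeps an upper bound $M$ on the residues and a set $D$ that contains every vertex with positive residue. In each round, it samples as many walks as the round costs, and then pushes the large residues.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Adaptive \BiPR{} for target $t$, error $\eta$ and failure probability $\delta$}\label{alg}
initialize $p$ and $r$;\quad $D\gets\{t\}$;\quad $M\gets1$;\quad $X\gets0$;\quad $Y\gets0$;\quad $\Lambda\gets8/(\eta^2\delta)$\;
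\For{\textup{round} $1,2,\dots$}{
  $S\gets\{v\in D\mid r(v)\ge\alpha M/2\}$;\quad $b\gets|D|+\sum_{v\in S}\din(v)$\;
  \For{$j=1,\dots,b$}{
    sample a new walk from a uniformly random vertex, and let $v$ be its last vertex\;
    $X\gets X+(\bar p+r(v))/(\bar p+M)$;\quad $Y\gets Y+1/(\bar p+M)$\;
    \lIf{$X\ge\Lambda$}{\Return $X/Y$}
  }
  $\push(S)$;\quad $D\gets D\cup\Nin(S)$;\quad $M\gets(1-\alpha/2)M$\;
}
\end{algorithm}

The bound $M$ remains valid. Indeed, the entries of $r-s$ are at most $\alpha M/2$ and those of $(1-\alpha)Ps$ are at most $(1-\alpha)M$, so the new residues are at most $(1-\alpha/2)M$.

\subsection{Analysis}

\subsubsection{Setting up the analysis}

The pushes do not depend on the walks. If we ignore the stopping rule, we therefore get an infinite sequence of independent walks in which the $i$-th walk uses deterministic values $\bar p_i$ and $M_i$. Let $Z_i$ be the amount that it adds to $X$. The $Z_i$ are independent and lie in $[0,1]$, and by~\eqref{eq:unbiased} they have means
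\[
\mu_i=\frac{\pi(t)}{\bar p_i+M_i}.
\]
The algorithm stops at the first index $\tau$ with $Z_1+\dots+Z_\tau\ge\Lambda$. This index is bounded: after the first round $\bar p\ge\alpha/n$, so $Z_i\ge1/2$ once $M_i\le\alpha/n$. From now on, $X$ and $Y$ denote their final values, and we put
\[
\mu=\mu_1+\dots+\mu_\tau=\pi(t)\,Y .
\]
We use the following form of Wald's identities.

\begin{lemma}\label{lem:wald}
$\E[(X-\mu)^2]\le\E[\mu]=\E[X]\le\Lambda+1$.
\end{lemma}

\begin{proof}
Write $X-\mu$ as the finite sum $\sum_i\mathbf 1\{\tau\ge i\}(Z_i-\mu_i)$. The first $i-1$ walks decide whether $\tau\ge i$. Given these walks, the $i$-th term therefore has mean zero. Hence $\E[X]=\E[\mu]$, and the terms are uncorrelated. As $\Var[Z_i]\le\E[Z_i^2]\le\mu_i$,
\[
\E[(X-\mu)^2]=\sum_i\Pr\{\tau\ge i\}\Var[Z_i]\le\sum_i\Pr\{\tau\ge i\}\,\mu_i=\E[\mu].
\]
Finally, $X\le\Lambda+1$ because $Z_\tau\le1$.
\end{proof}

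\subsubsection{Goodness}

\begin{lemma}\label{lem:good}
$\Pr\{|X/Y-\pi(t)|>\eta\,\pi(t)\}\le\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:wald} and Markov's inequality, $|X-\mu|>\eta\Lambda/2$ has probability at most $4(\Lambda+1)/(\eta\Lambda)^2\le\delta$. Outside this event, $X\ge\Lambda$ implies $\mu\ge\Lambda/2$, and so
\[
|X/Y-\pi(t)|=\pi(t)\,|X-\mu|/\mu\le\eta\,\pi(t).\qedhere
\]
\end{proof}

\subsubsection{Efficiency}

Let $\theta=T^*\pi(t)\ge\alpha/n$. The definition~\eqref{eq:T} gives
\begin{equation}\label{eq:theta}
T_\theta\ge T^*,\qquad\text{and}\qquad T_{\theta'}\le T^*\quad\text{for all }\theta'\in(\theta,1].
\end{equation}
The first inequality holds because the maximum in~\eqref{eq:T} is attained at a level at least $\theta$. The second holds because $\theta'/\pi(t)>T^*$.

\begin{lemma}\label{lem:eff}
$\E[\tau]$ is $O(T^*(\log n+\Lambda))$ and $\Omega(T^*)$.
\end{lemma}

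\begin{proof}
Call a round \emph{early} if $\theta':=\alpha^2M/2$ exceeds $\theta$. There are $O(\log n)$ early rounds, since $M$ decreases geometrically. Consider one of them. By~\eqref{eq:sandwich}, every vertex placed in $S$ in this or a previous round lies in $V_{\theta'}$. Hence $|D|\le1+T_{\theta'}$, and $b\le1+2T_{\theta'}\le3T^*$ by~\eqref{eq:theta}. The early rounds thus contain $O(T^*\log n)$ walks.

In any later round, $\bar p+M\le\pi(t)+2\theta/\alpha^2\le3T^*\pi(t)/\alpha^2$. Each walk in such a round therefore adds at least $\alpha^2/(3T^*)$ to $\mu$. By Lemma~\ref{lem:wald}, the expected number of these walks is $O(T^*\Lambda)$.

For the lower bound, consider a round with $M<\theta$. By~\eqref{eq:sandwich}, every $v\in V_\theta$ has $p(v)>0$ and so has already been pushed. Since $S\subseteq D$ in every round, the previous rounds contain at least $T_\theta\ge T^*$ walks. Consequently, all $i\le\lceil T^*\rceil$ have $M_i\ge\theta$ and hence $\mu_i\le1/T^*$. The sum of these $Z_i$ has mean at most $2$, so it reaches $\Lambda\ge8$ with probability at most $1/4$. Thus $\tau>T^*$ with probability at least $3/4$.
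\end{proof}

\subsubsection{Proving Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemma~\ref{lem:good} gives the accuracy. Apart from its walks, a completed round takes time $O(b)$, and it samples $b$ walks. Apart from its walks, the last round takes time $O(|D|)$, where $|D|$ is $1$ or at most the previous value of $b$. Each walk takes constant expected time, independently of the event that it is started. The expected running time is therefore $\Theta(\E[\tau])$, and Lemma~\ref{lem:eff} completes the proof.
\end{proof}

\end{document}
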